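\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TcK}{\Tc_{\Kc,\x_0}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

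\title{An Elementary Analysis of the Generalized Lasso\\ with Dithered Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thrampoulidis and Rawat bounded the error of the Generalized Lasso for sub-gaussian measurements under dithered uniform and one-bit quantization. Their proof uses the small-ball method, symmetrization, contraction, generic chaining and the majorizing measure theorem. We give a short proof that uses none of these. The error is controlled by a single random process. We bound its supremum through a self-contained argument for Talagrand's comparison inequality, which needs only a shift of a Gaussian vector and the inequalities of Jensen and Cauchy--Schwarz. The one-bit theorem then follows from the uniform one by a union bound. The resulting guarantees have explicit constants and exponential tails, and the one-bit bound no longer contains the logarithm of the dimension. We also show that the original uniform bound needs a small correction when the tangent cone is nearly a single ray.
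\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\x_0\in\R^n$ be an unknown signal that belongs to a known set $\Kc$. Each linear measurement $\ab_i^T\x_0$, $i\in[m]$, is perturbed by an independent random \emph{dither} $\tau_i$ and then quantized. We consider two schemes.
\begin{itemize}
\item \emph{Uniform quantization} with resolution $\Delta>0$:
\begin{equation}\label{eq:uni}
y_i=\Delta\Big(\Big\lfloor\frac{\ab_i^T\x_0+\tau_i}{\Delta}\Big\rfloor+\frac12\Big),\qquad \tau_i\sim\mathrm{Unif}\big(-\tfrac\Delta2,\tfrac\Delta2\big].
\end{equation}
\item \emph{One-bit quantization} with dither range $T>0$:
\begin{equation}\label{eq:one}
y_i=\sign(\ab_i^T\x_0+\tau_i),\qquad \tau_i\sim\mathrm{Unif}[-T,T].
\end{equation}
\end{itemize}
The Generalized Lasso (G-Lasso) with parameter $\mu$ returns
\begin{equation}\label{eq:lasso}
\xh\in\arg\min_{\x\in\Kc}\ \sum_{i=1}^m(\mu y_i-\ab_i^T\x)^2 .
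\end{equation}

Thrampoulidis and Rawat \cite{TR} analyzed \eqref{eq:lasso} for sub-gaussian $\ab_i$. Write $\omega$ for the Gaussian width of the unit vectors in the tangent cone of $\Kc$ at $\x_0$. Their two main theorems state that, once $m\gtrsim\omega^2+1$, the error is of order $\Delta\omega/\sqrt m$ under \eqref{eq:uni}, and of order $\sqrt{\log(mn)}\,(\omega+1)/\sqrt m$ under \eqref{eq:one}.

Their proof has several parts. A quadratic process is bounded from below by the small-ball method. A multiplier process is bounded from above by symmetrization and contraction. The one-bit scheme also requires a bias estimate and a truncation. Both process bounds reach the Gaussian width through generic chaining and Talagrand's majorizing measure theorem, which are used without proof. It is natural to ask:

\emph{Can these guarantees be proved briefly and from first principles, for every constraint set and every sub-gaussian design?}

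\subsection{Contribution}

We give such a proof. It is contained in the appendices and does not rely on any outside theorem about random processes. Let $L$ bound the sub-gaussian norm of the $\ab_i$, and let $\alpha$ be their nondegeneracy constant (Assumption~\ref{ass}). Suppose that $m\gtrsim(L/\alpha)^2(\omega+t)^2$, where $\gtrsim$ and $\lesssim$ hide absolute constants.

\paragraph{Uniform dithered quantization} For $\mu=1$, with probability at least $1-e^{-t^2}$,
\[
\|\xh-\x_0\|_2\lesssim\frac{L\Delta}{\alpha^2}\cdot\frac{\omega+t}{\sqrt m}.
\]
For fixed $t$, this is the bound of \cite[Thm.~III.1]{TR} whenever $\omega$ is bounded away from zero. As $\omega\to0$ that bound is false as printed, and the additive term is necessary (Section~\ref{sec:unirem}).

\paragraph{One-bit dithered quantization} For $\|\x_0\|_2\le R$ and $\mu=T=2LR\sqrt{\log m}$, with probability at least $1-e^{-t^2}-2m^{-3}$,
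\[
\|\xh-\x_0\|_2\lesssim\frac{L}{\alpha^2}\cdot LR\sqrt{\log m}\cdot\frac{\omega+t}{\sqrt m}.
\]
This implies \cite[Thm.~IV.1]{TR} and removes its dependence on $\log n$.

\subsection{Proof sketch}

\paragraph{One process} Consider \eqref{eq:uni}, and let $e_i=y_i-\ab_i^T\x_0$. If $\xh=\x_0+r\ub$ with $r>0$ and $\|\ub\|_2=1$, then optimality gives
\begin{equation}\label{eq:key}
r\sum_{i=1}^m(\ab_i^T\ub)^2\le2\sum_{i=1}^m e_i\,\ab_i^T\ub .
\end{equation}
We replace the square by the lower bound $s^2\ge2\alpha|s|-\alpha^2$. The two sides of \eqref{eq:key} then merge into one sum, with terms $e_i\ab_i^T\ub-\eps\Delta|\ab_i^T\ub|$ for a suitable $\eps\le1$. This sum has negative mean and, after centering, sub-gaussian increments in $\ub$. One bound on its supremum proves the theorem.

\paragraph{The supremum} We must compare the supremum of a sub-gaussian process with the Gaussian width. We penalize the process at a scale $\la$, and let $M$ be the largest exponential moment of the penalized maximum over all scales and starting points. To pass from a starting point $\ub$ to a maximizer $\vb$, we go through a noisy rounding of $\vb$. The step from the rounded point to $\vb$ is the same problem at scale $2\la$. A shift of the Gaussian noise replaces the rounding of $\vb$ by the rounding of $\ub$, which is independent of the process. Cauchy--Schwarz then gives $M\le\sqrt M$, so $M\le1$.

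\paragraph{One bit} If $|\ab_i^T\x_0|<T$ for all $i$, then the scaled bits $Ty_i$ are exactly the outputs of \eqref{eq:uni} with $\Delta=2T$.

\subsection{Related Work}\label{sec:RW}

Inequality \eqref{eq:key} is the usual starting point for the G-Lasso \cite{PV,TR}. The unbiasedness of uniform dithering is classical \cite{GrS}, and was exploited for sub-gaussian recovery by Xu and Jacques \cite{XJ} and by Dirksen and Mendelson \cite{DM}. The lower bound in \cite{TR} is Tropp's version \cite{Tro} of Mendelson's small-ball method \cite{Men}. Later analyses \cite{GeS,CLDN} obtain guarantees that are uniform in the signal, which we do not attempt. They rest on chaining bounds for product processes or on matrix deviation inequalities.

Two steps of our reduction have precedents. Schechtman \cite{Sch} and Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} control norms of random images through their sub-gaussian increments. Chen and Ng \cite[Sec.~2.2]{CN} record that the dithered sign and uniform quantizers agree on small inputs, and they use the two-bit analogue with a union bound in covariance estimation.

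The comparison inequality in Lemma~\ref{lem:comp} is, up to its constants, a theorem of Talagrand \cite{Tal}; see \cite{LMPV} for a tail form. It has recently received shorter proofs. Liu \cite{Liu} and van Handel \cite{vH} tensorize the process and then apply the Dudley--Fernique theorem for stationary processes. Zadik \cite{Zad} proves the hard half of the majorizing measure theorem using the I-MMSE formula and Liu's minimax duality, and comparison then follows by chaining. The note of Song and Talagrand \cite{ST} on convex order takes the theorem of \cite{Tal} as an input.

Our argument is closest to Zadik's. The function $\phi_\la$ in Appendix~\ref{sec:comp} comes from his identity between the Gaussian width and the integrated error of the nearest-point estimator, and \eqref{eq:drop} is a one-step form of that identity. Pathak and Zhivotovskiy \cite{PZ} found a related identity independently. Changes of measure have been combined with chaining in \cite{AB,AAV}, and penalized suprema appear in \cite{LRS,vH}. What we add is the inequality $M\le\sqrt M$, which we have not seen elsewhere. It takes the place of chaining, tensorization and duality.

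\subsection{Organization}
Section~\ref{sec:back} fixes notation and assumptions. Sections~\ref{sec:uni} and~\ref{sec:one} state the two theorems and compare them with those of \cite{TR}. Section~\ref{sec:future} lists some open points. The proofs are in Appendices~\ref{app:uni} and~\ref{app:one}, and three elementary facts are proved in Appendix~\ref{app:aux}.

\section{Background}\label{sec:back}

\subsection{Geometric notions}

\begin{defn}[Tangent cone]
For $\x_0\in\Kc\subset\R^n$, let $\Dc(\Kc,\x_0):=\{s(\x-\x_0):s\ge0,\ \x\in\Kc\}$ and $\TcK:=\Dc(\Kc,\x_0)\cap\Sc^{n-1}$, where $\Sc^{n-1}$ is the unit sphere.
\end{defn}

\begin{defn}[Gaussian width]
For a nonempty bounded $\Tc\subset\R^n$, let $\omega(\Tc):=\E\sup_{\w\in\Tc}\g^T\w$, where $\g\sim\mathcal N(0,\mathbf I_n)$.
\end{defn}

The set $\Kc$ need not be convex. We exclude the trivial case $\Kc=\{\x_0\}$, so that $\TcK$ is nonempty and $\omega(\TcK)\ge0$.

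\subsection{Sub-gaussian vectors}

\begin{assumption}[Sub-gaussian measurements]\label{ass}
The vectors $\ab_1,\dots,\ab_m$ and the dithers $\tau_1,\dots,\tau_m$ are mutually independent. There are $L,\alpha>0$ such that, for all $i\in[m]$ and $\ub\in\Sc^{n-1}$,
\[
\E\exp\big((\ab_i^T\ub)^2/L^2\big)\le2\qquad\text{and}\qquad\E|\ab_i^T\ub|\ge\alpha .
\]
\end{assumption}

The first condition says that $\|\ab_i\|_{\psi_2}\le L$. By Jensen's inequality, $\alpha\le L$. In \cite{TR} the $\ab_i$ are also required to be symmetric and identically distributed, which we do not need.

\section{Uniform quantization}\label{sec:uni}

The following theorem is proved in Appendix~\ref{app:uni}.

\begin{thm}[Uniform dithered quantization]\label{thm:uni}
Let Assumption~\ref{ass} hold, fix $\x_0\in\Kc$, and let the $y_i$ be given by \eqref{eq:uni}. Let $t>0$ and suppose that
\begin{equation}\label{eq:m}
\sqrt m\ge32\,\frac L\alpha\,\big(5\,\omega(\TcK)+t\big).
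\end{equation}
Then, with probability at least $1-e^{-t^2}$, every solution $\xh$ of \eqref{eq:lasso} with $\mu=1$ satisfies
\[
\|\xh-\x_0\|_2\le\frac{32L\Delta}{\alpha^2}\cdot\frac{5\,\omega(\TcK)+t}{\sqrt m}.
\]
\end{thm}

\subsection{Remarks}\label{sec:unirem}

\paragraph{Recovering the original statement} Write $\omega=\omega(\TcK)$ and take $t=3$, so that the probability exceeds $0.99$. Condition \eqref{eq:m} holds if
\begin{equation}\label{eq:m2}
m\ge c_1\omega^2+c_2,\qquad c_1=51200\,(L/\alpha)^2,\quad c_2=18432\,(L/\alpha)^2 .
\end{equation}
This has the form required in \cite[Thm.~III.1]{TR}, where the small-ball estimate leads to $c_1$ of order $(L/\alpha)^6$. The conclusion stated there is
\begin{equation}\label{eq:orig}
\|\xh-\x_0\|_2\le C\Delta\,\omega/\sqrt m .
\end{equation}
Theorem~\ref{thm:uni} gives \eqref{eq:orig} with $C=32(5+3/\omega_0)L/\alpha^2$ whenever $\omega\ge\omega_0>0$. If $\TcK$ contains two points $\ub,\vb$ at distance at least $1$, then $\omega\ge\frac12\E|\g^T(\ub-\vb)|\ge1/\sqrt{2\pi}$, and $C=416L/\alpha^2$ suffices. This covers, for example, every $\ell_1$-ball in dimension $n\ge2$.

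For an arbitrary $\Kc$, \eqref{eq:orig} holds with $C=416L/\alpha^2$ if $\omega$ is replaced by $\omega(\TcK\cup\{\mathbf 0\})$. Indeed, this width lies between $\max\{\omega,1/\sqrt{2\pi}\}$ and $\omega+1/\sqrt{2\pi}$.

\paragraph{On nearly degenerate cones} Some correction to \eqref{eq:orig} is necessary for small $\omega$. Take $n=2$, $\x_0=\mathbf 0$, $\Delta=2$, and let the matrix $\mathbf A$ with rows $\ab_i^T$ have independent Rademacher entries. Let $\Kc$ be the cone spanned by the unit vectors within distance $\theta\in[0,1]$ of $(1,0)$, so that $\omega\le\sqrt2\,\theta$. The $y_i$ are then Rademacher variables independent of $\mathbf A$. The vector $\mathbf A\xh$ is the projection of $(y_i)_{i\in[m]}$ onto the convex cone $\mathbf A\Kc$, which contains the first column of $\mathbf A$. Hence
\[
\sqrt{2m}\,\|\xh\|_2\ge\|\mathbf A\xh\|_2\ge\frac1{\sqrt m}\sum_{i=1}^m y_iA_{i1}.
\]
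By the central limit theorem, $\|\xh\|_2\ge1/\sqrt{2m}$ with probability above $0.15$ for large $m$, whatever the value of $\theta$. This contradicts \eqref{eq:orig} for small $\theta$. The discrepancy arises because \cite{TR} applies Markov's inequality to a supremum that may be negative.

\paragraph{On the constant} The constant $C$ must depend on the design. Replacing $(\ab_i,\x_0,\Kc)$ by $(s\ab_i,\x_0/s,\Kc/s)$ leaves the $y_i$, $L/\alpha$ and $\omega$ unchanged, but divides the error by $s$. The factor $L/\alpha^2$ has this scaling. The same applies to $C_1$ in the next section.

\section{One-bit quantization}\label{sec:one}

The following theorem is deduced from Theorem~\ref{thm:uni} in Appendix~\ref{app:one}.

\begin{thm}[One-bit dithered quantization]\label{thm:one}
Let Assumption~\ref{ass} hold, fix $\x_0\in\Kc$ and $R>0$ with $\|\x_0\|_2\le R$, and let the $y_i$ be given by \eqref{eq:one}. Let $t>0$ satisfy \eqref{eq:m}. Then, with probability at least $1-e^{-t^2}-2me^{-T^2/(LR)^2}$, every solution $\xh$ of \eqref{eq:lasso} with $\mu=T$ satisfies
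\[
\|\xh-\x_0\|_2\le\frac{64LT}{\alpha^2}\cdot\frac{5\,\omega(\TcK)+t}{\sqrt m}.
\]
\end{thm}

\subsection{Remarks}

\paragraph{Recovering the original statement} Take $t=3$ and $T=2LR\sqrt{\log m}$, and assume \eqref{eq:m2}. The failure probability is at most $e^{-9}+2m^{-3}<0.01$, and the bound reads
\[
\|\xh-\x_0\|_2\le C_1LR\sqrt{\log m}\cdot\frac{\omega(\TcK)+3/5}{\sqrt m},\qquad C_1=\frac{640L}{\alpha^2}.
\]
This is \cite[Thm.~IV.1]{TR}, for every $\Kc$, with $\sqrt{\log m}$ in place of $\max\{\sqrt{\log m},\sqrt{\log n}\}$.

\paragraph{Gaussian measurements} Theorem~\ref{thm:one} includes Gaussian designs. We do not address the separate refinement \cite[Thm.~IV.2]{TR}, which prescribes sharper numerical constants for $T$ and $m$ in that case.

\section{Future work}\label{sec:future}

We have not optimized the constants. The proof of Lemma~\ref{lem:comp} bounds a localized width $\phi_\la(\vb)$ by the global width only in its last step. Retaining it may give equally short proofs when $\x_0$ is an interior point of $\Kc$. It would also be useful to know whether the same argument yields guarantees that are uniform in $\x_0$.

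\appendices

\section{Proofs for Section \ref{sec:uni}}\label{app:uni}

In the appendices, $\|\cdot\|$ is the Euclidean norm.

\subsection{Proof of Theorem \ref{thm:uni}}

Let $e_i=y_i-\ab_i^T\x_0$. By Lemma~\ref{lem:dither}, $|e_i|\le\Delta$ and $\E[e_i\mid\ab_i]=0$. Set
\[
\eps:=\frac{32L}{\alpha}\cdot\frac{5\,\omega(\TcK)+t}{\sqrt m},\qquad X_i(\ub):=e_i\,\ab_i^T\ub-\eps\Delta\,|\ab_i^T\ub| .
\]
Condition \eqref{eq:m} says that $\eps\le1$, so $|X_i(\vb)-X_i(\ub)|\le2\Delta|\ab_i^T(\vb-\ub)|$. By independence and Lemma~\ref{lem:mgf} with $K=2\Delta L\|\vb-\ub\|$, the process
\[
Z_\ub:=\frac1{4\Delta L\sqrt m}\sum_{i=1}^m\big(X_i(\ub)-\E X_i(\ub)\big)
\]
satisfies the hypotheses of Lemma~\ref{lem:comp} below. Moreover, $\E X_i(\ub)\le-\eps\Delta\alpha$ for unit vectors $\ub$. Hence, with probability at least $1-e^{-t^2}$, every $\ub\in\TcK$ satisfies
\begin{equation}\label{eq:event}
\sum_{i=1}^mX_i(\ub)\le-m\eps\Delta\alpha+4\Delta L\sqrt m\,\big(20\,\omega(\TcK)+4t\big)=-\frac{m\eps\Delta\alpha}2 .
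\end{equation}

Assume this event. If $\xh\ne\x_0$, write $\xh=\x_0+r\ub$ with $r>0$ and $\ub\in\TcK$. Since $\x_0$ is feasible, $\sum_i(e_i-r\ab_i^T\ub)^2\le\sum_ie_i^2$, which is \eqref{eq:key}. Using \eqref{eq:event} and then $2|s|-\alpha\le s^2/\alpha$, we get
\[
r\sum_{i=1}^m(\ab_i^T\ub)^2\le2\sum_{i=1}^me_i\,\ab_i^T\ub\le\eps\Delta\sum_{i=1}^m\big(2|\ab_i^T\ub|-\alpha\big)\le\frac{\eps\Delta}\alpha\sum_{i=1}^m(\ab_i^T\ub)^2 .
\]
The $\ab_i^T\ub$ are not all zero, because the right side of \eqref{eq:event} is negative. Thus $r\le\eps\Delta/\alpha$, as claimed. \qed

\subsection{Comparison inequality}\label{sec:comp}

\begin{lem}[Sub-gaussian comparison]\label{lem:comp}
Let $(Z_\ub)_{\ub\in\R^n}$ be a random process with continuous paths and $Z_{\mathbf 0}=0$, such that
\begin{equation}\label{eq:incr}
\E e^{\la(Z_\vb-Z_\ub)}\le e^{\la^2\|\vb-\ub\|^2/2}\qquad\text{for all }\ub,\vb\in\R^n,\ \la>0 .
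\end{equation}
Then, for every nonempty $\Tc\subset\Sc^{n-1}$ and every $t>0$,
\[
\Pro\Big(\sup_{\vb\in\Tc}Z_\vb>20\,\omega(\Tc)+4t\Big)\le e^{-t^2}.
\]
\end{lem}

\begin{proof}
By continuity we may assume that $\Tc$ is finite: otherwise, take finite subsets increasing to a dense subset. Let $\g\sim\mathcal N(0,\mathbf I_n)$ be independent of $Z$, and let $\E_\g$ denote expectation over $\g$ alone. For $\la>0$, $\vb\in\Tc$ and $\ub\in\R^n$, define
\begin{align*}
\phi_\la(\vb)&:=\E_\g\max_{\w\in\Tc}\Big\{\g^T\w-\frac\la2\|\w-\vb\|^2\Big\},\\
F_\la(\ub)&:=\max_{\vb\in\Tc}\Big\{Z_\vb-Z_\ub-4\la\|\vb-\ub\|^2-20\,\phi_\la(\vb)\Big\},\\
M&:=\sup_{\la>0,\ \ub\in\R^n}\E e^{\la F_\la(\ub)} .
\end{align*}
Choosing $\w=\vb$ shows that $\phi_\la(\vb)\ge0$, and dropping the penalty shows that $\phi_\la(\vb)\le\omega(\Tc)$. Bounding the maximum of the exponentials by their sum and using \eqref{eq:incr}, we get $M\le|\Tc|<\infty$. We will prove that $M\le\sqrt M$.

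Fix $\la$ and $\ub$. For $\x\in\R^n$, let $W_\x$ be the point of $\Tc$ nearest to $\x+\g/(2\la)$, with ties broken by a fixed ordering of $\Tc$. For $\w\in\Tc$, put
\[
H(\w):=F_{2\la}(\w)+Z_\w-Z_\ub-\la\|\w-\ub\|^2 .
\]

\underline{Rounding}: Let $\vb\in\Tc$. Completing the square shows that $W_\vb$ attains the maximum in the definition of $\phi_{2\la}(\vb)$. Using it as a candidate in $\phi_\la(\vb)$ gives
\begin{equation}\label{eq:drop}
\phi_\la(\vb)\ge\phi_{2\la}(\vb)+\frac\la2\,\E_\g\|W_\vb-\vb\|^2 .
\end{equation}
Now use $\vb$ as a candidate in $F_{2\la}(\w)$. Since $\|\w-\ub\|^2\le2\|\w-\vb\|^2+2\|\vb-\ub\|^2$,
\[
H(\w)\ge Z_\vb-Z_\ub-2\la\|\vb-\ub\|^2-10\la\|\w-\vb\|^2-20\,\phi_{2\la}(\vb).
\]
Put $\w=W_\vb$, average over $\g$, and apply \eqref{eq:drop}:
\begin{equation}\label{eq:round}
\E_\g H(W_\vb)\ge Z_\vb-Z_\ub-2\la\|\vb-\ub\|^2-20\,\phi_\la(\vb).
\end{equation}

\underline{Shifting}: Replacing $\g$ by $\g+2\la(\vb-\ub)$ turns $W_\ub$ into $W_\vb$. For each realization of $Z$, Lemma~\ref{lem:shift} therefore gives
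\[
\frac1\la\log\E_\g e^{\la H(W_\ub)}\ge\E_\g H(W_\vb)-2\la\|\vb-\ub\|^2 .
\]
The left side does not depend on $\vb$. Inserting \eqref{eq:round} and maximizing over $\vb\in\Tc$ yields
\begin{equation}\label{eq:step}
e^{\la F_\la(\ub)}\le\E_\g e^{\la H(W_\ub)} .
\end{equation}

\underline{Doubling}: For each fixed $\w\in\Tc$, Cauchy--Schwarz and \eqref{eq:incr} give
\[
\E e^{\la H(\w)}\le\Big(\E e^{2\la F_{2\la}(\w)}\Big)^{1/2}\Big(\E e^{2\la(Z_\w-Z_\ub)-2\la^2\|\w-\ub\|^2}\Big)^{1/2}\le\sqrt M .
\]
Since $W_\ub$ is independent of $Z$, taking expectations in \eqref{eq:step} gives $\E e^{\la F_\la(\ub)}\le\sqrt M$. As $\la$ and $\ub$ were arbitrary, $M\le\sqrt M$, and so $M\le1$.

Finally, take $\ub=\mathbf 0$ and $\la=t/2$. Then $F_\la(\mathbf 0)\ge\max_{\vb\in\Tc}Z_\vb-2t-20\,\omega(\Tc)$. The event in the statement thus forces $\la F_\la(\mathbf 0)>t^2$, and Markov's inequality bounds its probability by $Me^{-t^2}\le e^{-t^2}$.
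\end{proof}

\begin{remark}
The proof that $M\le1$ applies to any finite $\Tc\subset\R^n$. Jensen's inequality then gives $\E F_\la(\mathbf 0)\le0$, and letting $\la\to0$ yields Talagrand's inequality in the form $\E\max_{\vb\in\Tc}Z_\vb\le20\,\omega(\Tc)$.
\end{remark}

\section{Proofs for Section \ref{sec:one}}\label{app:one}

\subsection{Proof of Theorem \ref{thm:one}}

Let $y_i'$ be the measurements \eqref{eq:uni} with $\Delta=2T$, formed from the same $\ab_i$ and $\tau_i$. For $0<|s|<2T$ we have
\[
2T\Big(\Big\lfloor\frac s{2T}\Big\rfloor+\frac12\Big)=T\sign(s).
\]
Hence, almost surely, $y_i'=Ty_i$ whenever $|\ab_i^T\x_0|<T$. By Assumption~\ref{ass}, Markov's inequality and a union bound, this holds for all $i\in[m]$ outside an event of probability at most $2me^{-T^2/(LR)^2}$. Outside that event, the program \eqref{eq:lasso} with data $y_i$ and $\mu=T$ is the same as the program with data $y_i'$ and $\mu=1$. Apply Theorem~\ref{thm:uni} to the latter and add the two failure probabilities. \qed

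\section{Auxiliary Facts}\label{app:aux}

The following facts are standard. We prove them in order to fix the constants.

\begin{lem}[Dithering]\label{lem:dither}
Let $x\in\R$, $\tau\sim\mathrm{Unif}(-\frac\Delta2,\frac\Delta2]$, and $e=\Delta\big(\lfloor\frac{x+\tau}\Delta\rfloor+\frac12\big)-x$. Then $|e|\le\Delta$ and $\E e=0$.
\end{lem}
\begin{proof}
We have $e=\tau+\Delta(\frac12-U)$, where $U$ is the fractional part of $(x+\tau)/\Delta$ and is uniform on $[0,1)$. Both terms are centered and bounded by $\Delta/2$.
\end{proof}

\begin{lem}[Moment generating function]\label{lem:mgf}
If $\E e^{X^2/K^2}\le2$, then $\E e^{\la(X-\E X)}\le e^{2\la^2K^2}$ for all $\la\in\R$.
\end{lem}
\begin{proof}
Let $Y=X-X'$, where $X'$ is an independent copy of $X$. By convexity, $\E e^{Y^2/(2K)^2}\le2$, so $\E Y^{2k}\le k!\,(2K)^{2k}$ for all $k\ge0$. The odd moments of $Y$ vanish, and $(2k)!\ge2^k(k!)^2$. By Jensen's inequality,
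\[
\E e^{\la(X-\E X)}\le\E e^{\la Y}\le\sum_{k\ge0}\frac{(2\la K)^{2k}}{2^k\,k!}=e^{2\la^2K^2}.\qedhere
\]
\end{proof}

\begin{lem}[Gaussian shift]\label{lem:shift}
For $\g\sim\mathcal N(0,\mathbf I_n)$, $\bb\in\R^n$ and a bounded measurable $h:\R^n\to\R$,
\[
\log\E e^{h(\g)}\ge\E h(\g+\bb)-\tfrac12\|\bb\|^2 .
\]
\end{lem}
\begin{proof}
A change of variables gives $\E e^{h(\g)}=\E e^{h(\g+\bb)-\bb^T\g-\|\bb\|^2/2}$. Apply Jensen's inequality.
\end{proof}

\end{document}
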